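\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ordRes}{\operatorname{ordRes}}
\newcommand{\MinResLoc}{\operatorname{MinResLoc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\FR}{\operatorname{FR}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\gp}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}
\newtheorem{maincoro}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A fixed point formula for the resultant function]
{A fixed point formula for Rumely's resultant function and the energy of crucial measures}
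\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational function of degree $d>1$ over a complete, algebraically closed, non-archimedean field of any characteristic. Okuyama expressed Rumely's function $\ordRes_f$ geometrically, up to an additive constant which is itself a resultant. We determine $\ordRes_f$ completely, in terms of the crucial measure $\nu_f$, the fixed points of $f$, and their multipliers. This yields a closed formula for the minimal resultant, and the optimal bounds on the radii of the minimal resultant locus and of the crucial tree. As an application, we show that the energy of the difference between $\nu_{f^n}$ and the equilibrium measure is $O(\sqrt n\,d^{-n})$, and is $O(d^{-n})$ if $f$ is tame or has non-zero Lyapunov exponent. Both orders are optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, the field $K$ is algebraically closed and carries a complete, non-trivial, non-archimedean absolute value. Its characteristic is arbitrary, and $\cO_K$ is its valuation ring. The Berkovich projective line $\sP^1$ is a compact tree containing the set $\bP^1=\bP^1(K)$ of classical points. We write $\rho$ for the hyperbolic metric on $\sH^1=\sP^1\setminus\bP^1$ and $x_{\can}$ for the Gauss point. For $x\in\sH^1$ and $y,y'\in\sP^1$, set
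\[
 \gp{y}{y'}_x:=\text{the $\rho$-length of }[x,y]\cap[x,y'].
\]

Let $f\in K(z)$ have degree $d>1$. A {\itshape lift} of $f$ is a pair $F=(F_0,F_1)$ of binary forms of degree $d$ with $f(z)=F_1(1,z)/F_0(1,z)$. It is {\itshape minimal} if $\|F\|=1$, where $\|\cdot\|$ denotes the maximum of the absolute values of the coefficients. Rumely \cite{Rumely15} introduced the continuous function $\ordRes_f\ge0$ on $(\sH^1,\rho)$ determined by
\[
 \ordRes_f(\gamma(x_{\can}))=-\log|\Res(\text{a minimal lift of }\gamma^{-1}\circ f\circ\gamma)|,
 \quad\gamma\in\PGL(2,K).
\]
Its minimum value $R(f)$ is the {\itshape minimal resultant} of $f$, and the set where it is attained is the {\itshape minimal resultant locus} $\MinResLoc_f$. We have $R(f)=0$ exactly when $f$ has potentially good reduction.

In \cite{Rumely17}, Rumely attached to $f$ non-negative integer {\itshape weights} $w_f(y)$, carried by finitely many type II points and of sum $d-1$ (see Subsection \ref{sec:slopes}). We regard $w_f$ also as a measure. The {\itshape crucial measure} is $\nu_f:=w_f/(d-1)$, the {\itshape crucial tree} $\Gamma_f$ is the subtree spanned by $\supp w_f$, and $\MinResLoc_f$ is the barycenter of $\nu_f$.

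Okuyama \cite[Theorem 1 and Corollary 1]{Okuyama} found the geometric formula
\begin{multline}\label{eq:okuyama}
 \ordRes_f(y)-\ordRes_f(x)\\
 =d(d+1)\rho(x,y)-2d\gp{y}{f(y)}_x-2d\int_{\sP^1}\gp{y}{\cdot}_x\,\rd(f^*\delta_x)
\end{multline}
for $x,y\in\sH^1$. From it he derived bounds on the radii of $\MinResLoc_f$ and $\Gamma_f$, and a quantitative equidistribution of $(\nu_{f^n})_n$ refining that of Jacobs \cite{Jacobs17}. The formula also underlies later work on minimal resultant loci and semistability, such as \cite{NO,Okuyama26}. However, it computes only differences of values of $\ordRes_f$. To obtain a value such as $R(f)$ from it, one must still compute one resultant algebraically.

Our aim is to remove this constant, and to use the resulting identity to obtain optimal estimates in both applications.

\subsection{A fixed point formula for $\ordRes_f$}
Let $\lambda_0,\ldots,\lambda_d$ be the multipliers of the $d+1$ classical fixed points of $f$, listed with multiplicity, and set
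\[
 \Lambda(f):=\sum_{i=0}^d\log\max\{1,|\lambda_i|\}.
\]
Let $\Sigma_f$ be the subtree spanned by all the fixed points of $f$ in $\sP^1$. Our principal result is the following.

\begin{mainth}\label{th:formula}
Let $f\in K(z)$ have degree $d>1$. Then for every $x\in\sH^1$,
\begin{multline}\label{eq:main}
 \ordRes_f(x)=\Lambda(f)+\sum_{y,y'}w_f(y)w_f(y')\gp{y}{y'}_x\\
 +\sum_yw_f(y)\rho(x,y)+2d\cdot\rho(x,\Sigma_f).
\end{multline}
\end{mainth}

All but finitely many points $y\in\Gamma_f$ cut $\Gamma_f$ into two parts. Let $k_f(y)$ be the smaller of their total weights.

\begin{maincoro}\label{th:minimal}
The minimal resultant of $f$ is
\[
 R(f)=\Lambda(f)+\int_{\Gamma_f}k_f(k_f+1)\,\rd\rho.
\]
In particular, $f$ has potentially good reduction if and only if $f$ has no repelling classical fixed point and $\Gamma_f$ is a single point.
\end{maincoro}

For $d=2$ this reads $R(f)=\Lambda(f)$, which can also be deduced from Silverman's description of the moduli space of quadratic maps \cite{Silverman}; see \cite{DJR} for the relation between multipliers and the crucial set in that degree. For $d=3$ and $d=4$ it reads $R(f)=\Lambda(f)+2\cdot\operatorname{length}(\Gamma_f)$.

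\subsection{Optimal bounds on the radii of $\MinResLoc_f$ and $\Gamma_f$}
Rumely \cite{Rumely15} showed that $\rho(x,y)\le\frac{2}{d-1}\ordRes_f(x)$ for $x=x_{\can}$ and $y\in\MinResLoc_f$. Okuyama \cite[Theorem 5]{Okuyama} refined this as follows. With $e(y):=\rho(x,y)-\gp{y}{f(y)}_x\in[0,\rho(x,y)]$, we have $(d-1)\rho(x,y)+2e(y)\le2\ordRes_f(x)$ on $\MinResLoc_f$ and, if $d>2$, also $\rho(x,y)+e(y)\le\ordRes_f(x)$ on $\Gamma_f$.

The next theorem implies all of these. It shows that the correct coefficient for $\MinResLoc_f$ is about $4/d^2$.

\begin{mainth}\label{th:radius}
Let $f\in K(z)$ have degree $d>1$, and let $x\in\sH^1$. Then
\[
 \sup_{\MinResLoc_f}\rho(x,\cdot)\le\frac{\ordRes_f(x)-\Lambda(f)}{\lfloor d/2\rfloor(\lfloor d/2\rfloor+1)},
 \qquad
 \sup_{\Gamma_f}\rho(x,\cdot)\le\frac{\ordRes_f(x)-\Lambda(f)}{2}.
\]
For every $K$ and every $d$, each of these is an equality between positive numbers for some $x$ and some $f$ with $\Lambda(f)=0$.
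\end{mainth}

\subsection{Application to equidistribution}\label{sec:application}
Let $\mu_f$ be the equilibrium measure of $f$. By a {\itshape test function} we mean a Lipschitz function $\phi$ on a finite tree $\Gamma\subset\sH^1$, extended to $\sP^1$ by the retraction onto $\Gamma$. The {\itshape energy norm} $\|m\|$ of a signed Radon measure $m$ of total mass $0$ is the least constant such that
\[
 \Bigl|\int_{\sP^1}\phi\,\rd m\Bigr|\le\|m\|\cdot\Bigl(\int_\Gamma|\phi'|^2\rd\rho\Bigr)^{1/2}
\]
for all test functions. Its square is the energy used by Favre and Rivera-Letelier \cite{FR06} to measure equidistribution.

For a fixed $\phi$ whose Laplacian is a finite measure, \cite[Theorem 6]{Okuyama} bounds $\int\phi\,\rd(\nu_{f^n}-\mu_f)$ by $O(d^{-n})$, with a constant that grows with the radius and the number of end points of $\Gamma$. We seek instead the best estimate that is uniform in $\phi$ and $\Gamma$. The closest earlier result is Jacobs's logarithmic equidistribution in characteristic $0$ \cite{Jacobs18}. A uniform bound $O(nd^{-n})$ on potentials gives only $\|\nu_{f^n}-\mu_f\|^2=O(nd^{-n})$.

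Let $f^\#$ be the chordal derivative of $f$, and $\chi(f):=\int\log f^\#\rd\mu_f\in[-\infty,\infty)$ the Lyapunov exponent. We call $f$ {\itshape tame} if its tangent map at every type II point is separable. This is automatic when the residue characteristic is $0$ or exceeds $d$.

\begin{mainth}\label{th:energy}
$($i$)$ There is a constant $C_d$ depending only on $d>1$ such that, for every $K$, every $f\in K(z)$ of degree $d$, and every $n\ge1$,
\[
 \|\nu_{f^n}-\mu_f\|^2\le C_d\frac{R(f)}{d^n}\cdot
 \begin{cases}
 \sqrt n&\text{always},\\
 1+R(f)/|\chi(f)|&\text{if }\chi(f)\ne0,\\
 1&\text{if $f$ is tame}.
 \end{cases}
\]

$($ii$)$ For every $K$ and every $d>1$, there is a polynomial $f$ of degree $d$ with $\chi(f)>0$ and $\inf_nd^n\|\nu_{f^n}-\mu_f\|^2>0$.

$($iii$)$ For every $K$ of residue characteristic $p>0$, there is a polynomial $f$ of degree $d=2p$ with $\liminf_{n\to\infty}n^{-1/2}d^n\|\nu_{f^n}-\mu_f\|^2>0$.
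\end{mainth}

Thus $n^{1/4}d^{-n/2}$ is the optimal general rate in the energy norm. We do not determine the exact order for every individual $f$.

\subsection{Organization of the paper}
Section \ref{sec:background} fixes notation and states the results that we quote. Theorems \ref{th:formula} and \ref{th:radius} are proved in Sections \ref{sec:formula} and \ref{sec:radius}. In Section \ref{sec:energy}, Theorem \ref{th:formula} reduces Theorem \ref{th:energy}(i) to a comparison between the multipliers of $f^n$ and the distances from a point to its preimages under $f^n$. Section \ref{sec:examples} contains the examples for Theorem \ref{th:energy}(ii) and (iii).

\section{Background}\label{sec:background}

Our general reference is \cite{BR}. We put $(q_0,q_1)\wedge(q_0',q_1'):=q_0q_1'-q_1q_0'$ on $K^2$, and let $\pi(q_0,q_1)=q_1/q_0$ be the projection to $\bP^1$. A {\itshape unit vector} is one of maximum norm $1$. The chordal distance between $z,z'\in\bP^1$ is $\exp(-\gp{z}{z'}_{x_{\can}})$. For a direction $v$ at $y\in\sP^1$, let $U_v$ be the corresponding component of $\sP^1\setminus\{y\}$.

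\subsection{Integration on the tree}
Fix $x\in\sH^1$. The {\itshape disk beyond} $y\ne x$ is the closed disk $\{y'\in\sP^1:y\in[x,y']\}$. For a signed Radon measure $m$, let $m^x(y)$ be the $m$-mass of this disk. The function $m^x$ vanishes outside a countable union of intervals, so it can be integrated against the length measure $\rd\rho$. For positive measures $m_1,m_2$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
 \int\gp{y}{\cdot}_x\rd m_1=\int_{[x,y]}m_1^x\,\rd\rho,\qquad
 \iint\gp{\cdot}{\cdot}_x\,\rd m_1\rd m_2=\int m_1^xm_2^x\,\rd\rho.
\end{equation}

Suppose that $m$ has total mass $0$. Then $|m^x|$ is, almost everywhere, independent of $x$. For a test function $\phi$ on a tree $\Gamma\ni x$, we have $\int\phi\,\rd m=\int_\Gamma\phi'm^x\rd\rho$, the derivative being taken away from $x$. Hence
\[
 \|m\|^2=\int(m^x)^2\rd\rho.
\]

\subsection{Weights and slopes}\label{sec:slopes}
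Let $\Gamma_{\FR}$ be the subtree spanned by the classical fixed points of $f$ and the type II fixed points of local degree $>1$. It is a non-trivial finite tree \cite{Rumely17}. For $y\in\sH^1$, let $V(y)$ be the set of directions $v$ at $y$ with $U_v\cap\Gamma_{\FR}\neq\emptyset$. The weights vanish on $\bP^1$, and on $\sH^1$ they are
\[
 w_f(y)=\begin{cases}
 \deg_y(f)-1+\#\{v\in V(y):f_*v\ne v\}&\text{if }f(y)=y,\\
 \max\{0,\#V(y)-2\}&\text{if }f(y)\ne y.
 \end{cases}
\]
In particular $w_f(y)=0$ if $y$ is {\itshape id-indifferent}, that is, a type II fixed point at which the tangent map $f_*$ is the identity.

\begin{theorem}[{\cite{Rumely17}; \cite[Theorems 2, 3, 4 and Corollaries 2, 3]{Okuyama}}]\label{th:known}
The function $\ordRes_f$ is piecewise affine on every compact interval in $\sH^1$, and $\supp w_f\subset\Gamma_{\FR}$. Moreover, the following hold.
\begin{enumerate}
\item At $y\in\Gamma_{\FR}\cap\sH^1$, the slope of $\ordRes_f$ in a direction $v$ tangent to $\Gamma_{\FR}$ is $d(d-1)-2d\cdot w_f(U_v)$.
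\item At $y\in\sH^1\setminus\Gamma_{\FR}$, the slope towards $\Gamma_{\FR}$ is $-d(d-1)$ if $f(y)=y$, and $-d(d+1)$ otherwise. In the first case $f$ fixes every point of the interval joining $y$ to $\Gamma_{\FR}$.
\item $\MinResLoc_f$ is the set of points $y$ such that $w_f(U_v)\le(d-1)/2$ for all directions $v$ at $y$. It lies in $\Gamma_f$ and contains a type {\em II} point.
\end{enumerate}
\end{theorem}

By (2), $\Sigma_f$ is the union of $\Gamma_{\FR}$ and the set of all fixed points, so it is closed. For $x\in\sH^1$, let $I_x$ be the half-open interval from $x$ to the nearest point of $\Sigma_f$, that point excluded. It is empty if $x\in\Sigma_f$. Set
\begin{equation}\label{eq:W}
 W_x:=\begin{cases}
 w_f^x&\text{on }\Sigma_f,\\
 w_f^x+1=d&\text{on }I_x,\\
 w_f^x-1=-1&\text{elsewhere}.
 \end{cases}
\end{equation}
Then (1) and (2) say that, for every $y\in\sH^1$,
\begin{equation}\label{eq:slope}
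 \ordRes_f(y)-\ordRes_f(x)=\int_{[x,y]}\bigl(d(d-1)-2dW_x\bigr)\rd\rho.
\end{equation}

\subsection{The action of $f$ and the Green function}\label{sec:green}
The map $f$ is open on $\sP^1$. On a compact interval in $\sH^1$ it is piecewise affine, with expansion factors at least $1$. At a type II point, $f_*$ is a non-constant rational map over the residue field, and $f(U_v)=U_{f_*v}$ for all but finitely many $v$. The measure $f^*\delta_y$ depends weakly continuously on $y$.

Let $x=x_{\can}$, and consider the continuous functions
\[
 h(y):=\int\gp{y}{\cdot}_x\rd(f^*\delta_x),\qquad u(y):=\int\gp{y}{\cdot}_x\rd\mu_f
\]
on $\sP^1$. For a minimal lift $F$ and a unit vector $q$, we have \cite[Section 3]{Okuyama}
\begin{equation}\label{eq:h}
 -\log\|F(q)\|=h(\pi(q)).
\end{equation}

The Arakelov--Green function of $f$ is
\[
 G(y,y'):=\gp{y}{y'}_x-u(y)-u(y')+\int u\,\rd\mu_f.
\]
It has the following properties \cite[\S10.2]{BR}. First, $\int G(y,\cdot)\rd\mu_f=0$ and
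\begin{equation}\label{eq:functional}
 \int G(\cdot,y')\,\rd(f^*\delta_y)=G(y,f(y')).
\end{equation}
Second, if $\Phi$ is a lift of $f$ with $|\Res\Phi|=1$ and $H(q):=\lim_nd^{-n}\log\|\Phi^n(q)\|$, then
\begin{equation}\label{eq:homog}
 G(\pi(q),\pi(q'))=-\log|q\wedge q'|+H(q)+H(q').
\end{equation}

\section{Proof of Theorem \ref{th:formula}}\label{sec:formula}

We begin with a case of Poisson's product formula for resultants.

\begin{lemma}\label{th:poisson}
Let $F$ be a lift of $f$. Factor the form $A(q):=F(q)\wedge q$ as $\prod_{i=0}^d(q_i\wedge q)$ with $q_i\in K^2$, and write $F(q_i)=c_iq_i$. Then $|\Res F|=\prod_i|c_i|$.
\end{lemma}

\begin{proof}
Write $q=(X,Y)$ and $q_i=(X_i,Y_i)$, so that $A=F_0Y-F_1X$. After a conjugation by $\mathrm{SL}(2,K)$, we may assume that no $X_i$ is zero. Up to signs, $\Res(A,F_0)$ equals both
\[
 \prod_iF_0(q_i)=\prod_ic_iX_i\quad\text{and}\quad\Res(XF_1,F_0)=F_0(0,1)\Res F.
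\]
Since $F_0(0,1)=A(0,1)=\prod_iX_i\neq0$, the lemma follows.
\end{proof}

We first prove \eqref{eq:main} at a point $x\in\supp w_f$. After a conjugation, $x=x_{\can}$. Let $F$ be a minimal lift of $f$. The reduction of $A$ vanishes exactly when that of $F$ is a multiple of $(X,Y)$, that is, when $x$ is id-indifferent. As $w_f(x)>0$, we have $\|A\|=1$. By Gauss's lemma we can therefore take all $q_i$ to be unit vectors. The $a_i:=\pi(q_i)$ are the classical fixed points of $f$, and Lemma \ref{th:poisson} gives
\begin{equation}\label{eq:eigen}
 \ordRes_f(x)=-\sum_{i=0}^d\log\|F(q_i)\|.
\end{equation}
None of the quantities here is changed by a conjugation by $\GL(2,\cO_K)$.

Let $y\in\Gamma_{\FR}$ be of type II. After such a conjugation, $y$ corresponds to a disk $\{|z|\le|\tau|\}$ with $-\log|\tau|=\rho(x,y)$. The map $\tau^{-1}f(\tau z)$ has the lift
\[
 F^\tau:=\bigl(F_0(X,\tau Y),\ \tau^{-1}F_1(X,\tau Y)\bigr),
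\]
whose resultant is $\tau^{d(d-1)}\Res F$. Hence
\[
 \ordRes_f(y)-\ordRes_f(x)=d(d-1)\rho(x,y)+2d\log\|F^\tau\|.
\]
Since $[x,y]\subset\Gamma_{\FR}$, comparison with \eqref{eq:slope} and \eqref{eq:fubini} yields
\begin{equation}\label{eq:norm}
 -\log\|F^\tau\|=\sum_{y'}w_f(y')\gp{y}{y'}_x.
\end{equation}
We use \eqref{eq:norm} first near the fixed points and then at the weighted points.

{\bfseries (a)} Fix $i$ and arrange that $a_i=0$. Then $F_0=cX^d+\cdots$ and $F_1=c\lambda_iX^{d-1}Y+\cdots$, where $|c|=\|F(q_i)\|$ and the omitted terms have higher degree in $Y$. As $\tau\to0$, the point $y$ tends to $a_i$ along $[x,a_i]\subset\Gamma_{\FR}$, and $F^\tau$ tends to $(cX^d,c\lambda_iX^{d-1}Y)$. So \eqref{eq:norm} gives
\[
 -\log\|F(q_i)\|=\log\max\{1,|\lambda_i|\}+\sum_{y}w_f(y)\gp{a_i}{y}_x.
\]
Summing over $i$ and using \eqref{eq:eigen}, we obtain
\begin{equation}\label{eq:stepa}
 \ordRes_f(x)=\Lambda(f)+\sum_yw_f(y)\sum_{i=0}^d\gp{a_i}{y}_x.
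\end{equation}

{\bfseries (b)} Now let $y\in\supp w_f$. We have $F^\tau(q)\wedge q=\tau^{-1}A(X,\tau Y)$. The linear factor $X_i\tau Y-Y_iX$ of $A(X,\tau Y)$ has norm $\exp(-\gp{a_i}{y}_x)$. Since $y$ is not id-indifferent, the form $F^\tau(q)\wedge q$ has norm $\|F^\tau\|$. Thus \eqref{eq:norm} gives
\[
 \sum_{i=0}^d\gp{a_i}{y}_x=\rho(x,y)+\sum_{y'}w_f(y')\gp{y}{y'}_x.
\]
Substituting this in \eqref{eq:stepa} proves \eqref{eq:main} at $x$, because $x\in\Sigma_f$.

{\bfseries (c)} Finally, let $x'\in\sH^1$ be arbitrary. By \eqref{eq:fubini}, the two sums in \eqref{eq:main} at $x'$ add up to
\[
 E(x'):=\int w_f^{x'}(w_f^{x'}+1)\,\rd\rho.
\]
The functions $w_f^{x'}$ and $w_f^x$ agree off $[x,x']$, and their sum is $d-1$ almost everywhere on $[x,x']$. Since $(d-1-k)(d-k)-k(k+1)=d(d-1)-2dk$, we have
\[
 E(x')-E(x)=\int_{[x,x']}\bigl(d(d-1)-2dw_f^x\bigr)\rd\rho.
\]
By \eqref{eq:W} and \eqref{eq:slope}, $\ordRes_f(x')-\ordRes_f(x)$ exceeds this by $2d$ times the length of $[x,x']\setminus\Sigma_f$. That length is $\rho(x',\Sigma_f)$, so \eqref{eq:main} holds at $x'$. \qed

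\medskip
In view of \eqref{eq:W}, Theorem \ref{th:formula} can be written as
\begin{equation}\label{eq:mainW}
 \ordRes_f(x)=\Lambda(f)+\int W_x(W_x+1)\,\rd\rho\qquad(x\in\sH^1).
\end{equation}

\begin{proof}[Proof of Corollary $\ref{th:minimal}$]
Take $x\in\MinResLoc_f\subset\Gamma_f$. Then $w_f^x$ vanishes off $\Gamma_f$. By Theorem \ref{th:known}(3), it equals $k_f$ almost everywhere on $\Gamma_f$. This gives the formula. The last assertion follows since $k_f\ge1$.
\end{proof}

\section{Proof of Theorem \ref{th:radius}}\label{sec:radius}

Let $y\in\sH^1\setminus\{x\}$ and $k:=w_f^x(y)$. Then $w_f^x\ge k$ on $(x,y]$, so Theorem \ref{th:formula} gives
\[
 k(k+1)\rho(x,y)\le E(x)\le\ordRes_f(x)-\Lambda(f).
\]
If $y\in\Gamma_f$, then the disk beyond $y$ meets $\supp w_f$, so $k\ge1$. If $y\in\MinResLoc_f$, then $d-1-k\le(d-1)/2$ by Theorem \ref{th:known}(3), so $k\ge\lfloor d/2\rfloor$. This proves both inequalities.

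For the equality cases, let $1\le k\le d-1$ and $0<|t|<1$, and consider
\[
 f(z)=\frac{z^{k+1}(z+1)^{d-1-k}}{(z+t)^k}.
\]
Let $x=x_{\can}$, and let $y$ correspond to $\{|z|\le|t|\}$. The reductions of $f$ and $t^{-1}f(tz)$ are $z(z+1)^{d-1-k}$ and $z^{k+1}/(z+1)^k$. Hence $w_f(x)\ge d-1-k$ and $w_f(y)\ge k$, and these must be all the weights.

The lift $(X^{d-k}(Y+tX)^k,\,Y^{k+1}(X+Y)^{d-1-k})$ is minimal, and its resultant has absolute value $|t|^{k(k+1)}$. So $\ordRes_f(x)=k(k+1)\rho(x,y)$, which also forces $\Lambda(f)=0$. We have $y\in\Gamma_f$ when $k=1$, and $y\in\MinResLoc_f$ when $k=\lfloor d/2\rfloor$. \qed

\section{Proof of Theorem \ref{th:energy}(i)}\label{sec:energy}

In this section and the next, $x=x_{\can}$. We omit the subscript of $\gp{\cdot}{\cdot}_x$ and write $\rho(y):=\rho(x,y)$.

\subsection{Reduction to multipliers and preimages}
The first lemma is a variant of the well-known expression of the resultant as an energy (cf.\ \cite{DeMarco} and \cite[\S10.2]{BR}).

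\begin{lemma}\label{th:pullback}
We have $\ordRes_f(x)=\int\bigl((f^*\delta_x)^x\bigr)^2\rd\rho$.
\end{lemma}

\begin{proof}
Let $F$ be a minimal lift, $\beta,\beta'$ a basis of $\cO_K^2$, and $b=\pi(\beta)$. Unless $b$ lies in one particular residue class, the form $\beta\wedge F$ has norm $1$. It then equals $\prod_{i=1}^d(q_i\wedge\cdot)$ for unit vectors $q_i$. Each $F(q_i)$ is a multiple of $\beta$, so
\[
 |\Res F|=\prod_i|\beta'\wedge F(q_i)|=\prod_i\|F(q_i)\|.
\]
By \eqref{eq:h}, $\ordRes_f(x)=\int h\,\rd(f^*\delta_b)$. Now let $b$ tend to $x$ through distinct residue classes, and use \eqref{eq:fubini}.
\end{proof}

Let $T_n$ be the tree spanned by $x$ and $f^{-n}(x)$, and $\ell_n$ its length. Set
\[
 M_n:=d^{-n}\int\rho(\cdot)\,\rd((f^n)^*\delta_x),\qquad Q_n:=M_n-d^{-n}\Lambda(f^n).
\]

\begin{lemma}\label{th:reduction}
Let $D=d^n$. Then $Q_n\ge0$ and
\[
 (D-1)\|\nu_{f^n}-\mu_f\|\le\sqrt{2DQ_n+\ell_n}+(\sqrt D+1)\sqrt{G(x,x)}.
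\]
If $x\in\Sigma_{f^n}$, then also
\[
 (D-1)\|\nu_{f^n}-\mu_f\|\ge\sqrt{DQ_n/2}-(\sqrt D+1)\sqrt{G(x,x)}.
\]
\end{lemma}

\begin{proof}
Put $g=f^n$ and $N:=(g^*\delta_x)^x$, and let $W$ be the function \eqref{eq:W} for $g$. For $y\in g^{-1}(x)$ we have $\gp{y}{g(y)}=0$. Comparing \eqref{eq:okuyama} with \eqref{eq:slope}, we get $\int_{[x,y]}W\rd\rho=\int_{[x,y]}(N-1)\rd\rho$. Summing over these $y$ with their local degrees gives
\[
 \int NW\rd\rho=\int N(N-1)\rd\rho.
\]
By \eqref{eq:mainW} and Lemma \ref{th:pullback} for $g$, we also have $\int W(W+1)\rd\rho=\int N^2\rd\rho-\Lambda(g)$. These two identities yield
\begin{equation}\label{eq:key}
 \int(N-W)(N-W-1)\,\rd\rho=\int N\rd\rho-\Lambda(g)=DQ_n.
\end{equation}
The integrand $J$ on the left is a product of consecutive integers, so $Q_n\ge0$.

Put $k:=N-w_g^x$. In the three cases of \eqref{eq:W} we have, respectively,
\[
 J=k(k-1);\qquad J=(k-1)(k-2),\ k\le1;\qquad J=k(k+1),\ k\ge0.
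\]
In each case $k^2\le2J$ unless $k=1$, and $k=1$ occurs only on $T_n$. If $x\in\Sigma_g$, then the second case is absent, and $J\le2k^2$. Since $\int k^2\rd\rho=\|w_g+\delta_x-g^*\delta_x\|^2$, \eqref{eq:key} shows that this number is at most $2DQ_n+\ell_n$, and is at least $DQ_n/2$ if $x\in\Sigma_g$.

Finally,
\[
 (D-1)(\nu_g-\mu_f)=(w_g+\delta_x-g^*\delta_x)+(g^*\delta_x-D\mu_f)-(\delta_x-\mu_f).
\]
For each of the last two measures $m$, \eqref{eq:fubini} gives $\|m\|^2=\iint G\,\rd m\,\rd m$. By \eqref{eq:functional}, these energies are $D\cdot G(x,x)$ and $G(x,x)$. The triangle inequality finishes the proof.
\end{proof}

\subsection{Normalization}
The assertion of Theorem \ref{th:energy}(i) is invariant under conjugation, so we assume that $x\in\MinResLoc_f$. If $R(f)=0$, then $\nu_{f^n}=\delta_x=\mu_f$. Otherwise, replacing $|\cdot|$ by a power of itself multiplies $\rho$, $R(f)$, $\chi(f)$, and all energies by the same factor. So we assume that
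\[
 \ordRes_f(x)=R(f)=1.
\]
For the rest of this section, implicit constants depend only on $d$, and $\chi:=\chi(f)$.

By Lemma \ref{th:pullback}, we have $\ell_1\le1$ and $0\le h\le1$. In particular $h$ is constant on the disk beyond any $y$ with $\rho(y)\ge1$. For a minimal lift $F$ and unit vectors $q,q'$, we have $|F(q)\wedge F(q')|\le|q\wedge q'|$. So by \eqref{eq:h}, $f$ is $e^2$-Lipschitz for the chordal metric, and $f^\#\le e^2$.

Applying \eqref{eq:functional} with $y=x$ to $f$ and its iterates, we get
\begin{gather}
 h=d\cdot u-u\circ f+\text{const},\label{eq:hu}\\
 d^{-j}\int\gp{y}{\cdot}\,\rd((f^j)^*\delta_x)=\sum_{i=0}^{j-1}\frac{h(f^i(y))}{d^{i+1}}+\text{const},\label{eq:series}
\end{gather}
where the constants do not depend on $y$. By \eqref{eq:hu}, the oscillation of $u$ is at most $1/(d-1)$. Hence $0\le u\le1$, $|G-\gp{\cdot}{\cdot}|\le2$, and $G(x,x)\le1$.

We claim that $\ell_n\le d^n$. Let $y\in T_{n+1}\setminus T_1$. The image under $f$ of the disk beyond $y$ avoids $x$ and meets $f^{-n}(x)$. Since $f$ is open, its boundary is contained in $\{f(y)\}$. Thus $f(y)\in T_n$. As $f$ is at most $d$-to-one and its expansion factors are at least $1$, we get $\ell_{n+1}\le\ell_1+d\ell_n$. So $\ell_n\le(d^n-1)/(d-1)$, as claimed.

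Lemma \ref{th:reduction} now gives
\begin{equation}\label{eq:goal}
 d^n\|\nu_{f^n}-\mu_f\|^2=O(1+Q_n).
\end{equation}

To estimate $Q_n$, we compare $\rho(y)$ with $\rho(f(y))$. Part (a) of the next lemma is known (see \cite{FR25}) and does not use the normalization.

\begin{lemma}\label{th:depth}
Let $y$ be of type {\em II}.

$($a$)$ $\rho(y)\ge\rho(f(y))+\log f^\#(y)$, with equality if $f$ is tame.

$($b$)$ $\rho(y)\le\max\{\rho(f(y))+\log f^\#(y),\ 6-\log f^\#(y)\}$.

$($c$)$ If $f^\#\le1$ everywhere, then $\rho(y)\le\max\{\rho(f(y)),6\}$.
\end{lemma}

\begin{proof}
Compose $f$ on both sides with elements of $\PGL(2,\cO_K)$, so that $y$ and $f(y)$ correspond to disks about $0$ of radii $r=e^{-\rho(y)}$ and $r'=e^{-\rho(f(y))}$. Rescale both disks to the unit disk. The derivative of the resulting map has Gauss norm $f^\#(y)r/r'$. This is at most $1$, with equality exactly when the tangent map is separable. So (a) holds.

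Parts (b) and (c) are clear if $\rho(y)\le3$. Otherwise we choose the target coordinate so that $f(0)=0$. By the Lipschitz bound, $f$ maps $\{|z|\le e^{-3}\}$ into the open unit disk. Hence $f=\sum_{i\ge1}\alpha_iz^i$ there, with $|\alpha_i|\le e^{3i}$, and
\[
 r'=\max_i|\alpha_i|r^i,\qquad|\alpha_1|\le f^\#(y)\le r'/r.
\]
If $r'=|\alpha_1|r$, then equality holds in (a), which gives (b) and (c). If not, then $r'\le e^6r^2$. This gives $f^\#(y)\le e^6r$, which is (b). It also gives $r'\le r$ when $\rho(y)\ge6$, which is (c).
\end{proof}

If $f^\#\le1$ everywhere, then $Q_n\le M_n\le6$ by (c), and we are done. From now on we assume that $\sup f^\#>1$.

In particular $f$ is separable. Below, $c$ runs over the $2d-2$ zeros of its Wronskian form, listed with multiplicity. By \eqref{eq:h}, $\log f^\#=2h-\sum_c\gp{\cdot}{c}+\text{const}$. Together with \eqref{eq:hu}, this gives
\begin{equation}\label{eq:phi}
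 \varphi:=\log f^\#-2u+2u\circ f=\chi-\sum_cG(\cdot,c),
\end{equation}
where the constant is identified by integrating against $\mu_f$. Set $B:=4d-2$. From $1<\sup f^\#\le e^2$ and \eqref{eq:phi}, we obtain $-B\le\chi\le2$.

\subsection{A lower bound for the multipliers}
We truncate $\varphi$ near the critical points. A similar truncation is used by Gauthier, Okuyama, and Vigny \cite{GOV} to approximate Lyapunov exponents. For $a\in\bP^1$ and $t>0$, let $a^t$ be the point of $[x,a]$ with $\rho(a^t)=t$.

\begin{lemma}\label{th:multipliers}
We have $d^{-n}\Lambda(f^n)\ge n\max\{\chi,0\}-O(1)$.
\end{lemma}

\begin{proof}
Put $g=f^n$ and $D=d^n$, and let $a_0,\ldots,a_D$ be the classical fixed points of $g$, with multiplicity. Choose $t\in\log|K^*|$ with $nB<t\le nB+1$, and set $\varphi_t:=\chi-\sum_cG(\cdot,c^t)$.

Both $\varphi$ and $\varphi_t$ are at most $B$ everywhere, and at most $B-t$ on the disk beyond any $c^t$. Outside these disks we have $\gp{\cdot}{c^t}=\gp{\cdot}{c}$. As $u(c^t)\le u(c)$, it follows that $\varphi_t\le\varphi$ there. So the sum $\sum_{j<n}\varphi_t(f^j(a_i))$ is negative if the orbit of $a_i$ meets one of the disks, and is at most $\log g^\#(a_i)$ if it does not. Here $g^\#(a_i)$ is the absolute value of the multiplier. Since $f$ permutes the $a_i$ and preserves their multiplicities,
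\begin{equation}\label{eq:truncated}
 \Lambda(g)\ge n\sum_i\varphi_t(a_i)=n\Bigl((D+1)\chi-\sum_c\sum_iG(a_i,c^t)\Bigr).
\end{equation}

Let $\Phi$ be as in \eqref{eq:homog}, so that $|\Res\Phi^n|=1$, and apply Lemma \ref{th:poisson} to $\Phi^n$. From $\Phi^n(q_i)=c_iq_i$ we get $(D-1)H(q_i)=\log|c_i|$, so $\sum_iH(q_i)=0$. Therefore \eqref{eq:homog} gives
\begin{equation}\label{eq:fixpotential}
 \sum_iG(a_i,z)=G(g(z),z)\qquad(z\in\bP^1).
\end{equation}

The type II point $y=c^t$ is not id-indifferent for $g$. Indeed, otherwise $g^\#(y)=1$ by the proof of Lemma \ref{th:depth}(a), whereas
\[
 \log g^\#(y)=\sum_{j<n}\varphi(f^j(y))\le nB-t<0.
\]
Hence, for all but finitely many directions $v$ at $y$, we have $g(U_v)\cap U_v=\emptyset$ and $x\notin U_v$. For a classical point $z$ in such a direction, $\gp{g(z)}{z}\le t$. Letting $z\to y$ through distinct directions in \eqref{eq:fixpotential}, we obtain $\sum_iG(a_i,y)\le t+2$.

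Now \eqref{eq:truncated} gives $\Lambda(g)\ge nD\chi-O(n^2)$. As $\Lambda(g)\ge0$, the lemma follows.
\end{proof}

\subsection{An upper bound for the preimages}
We apply Gordin's martingale approximation to random backward orbits. For this method and for the inequalities of Doob and Burkholder, see \cite{HH}.

\begin{lemma}\label{th:preimages}
The difference $M_n-n\max\{\chi,0\}$ is bounded above by $O(\sqrt n)$ in general, by $O(1+1/|\chi|)$ if $\chi\ne0$, and by $O(1)$ if $f$ is tame.
\end{lemma}

\begin{proof}
Let $X_0=x,X_1,X_2,\ldots$ be the Markov chain in which $X_{j+1}$ has conditional law $f^*\delta_{X_j}/d$. Then $M_n=\bE\rho(X_n)$.

{\bfseries (a)} We first bound some moments. Let $a\in\bP^1$ and $s\ge1$. By \eqref{eq:series},
\[
 \bE\max\{\gp{X_j}{a}-s,0\}=\bE\bigl(\gp{X_j}{a}-\gp{X_j}{a^s}\bigr)
 =\sum_{i<j}\frac{h(f^i(a))-h(f^i(a^s))}{d^{i+1}}.
\]
If $2i+1\le s$, then $f^i$ maps the disk beyond $a^s$ into a closed disk of chordal radius $e^{2i-s}\le e^{-1}$, on which $h$ is constant. So the sum is $O(d^{-s/2})$. It follows that $G(X_j,a)$ is bounded in $L^4$, uniformly in $j$ and $a$.

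{\bfseries (b)} Define functions on $\sH^1$ by
\[
 \psi_0:=-\sum_c\sum_{i\ge0}d^{-i}G(\cdot,f^i(c)),\qquad
 \psi_1:=-\sum_c\sum_{i\ge1}d^{-i}G(\cdot,f^i(c)).
\]
Then $\psi_0-\psi_1=\varphi-\chi$, and $d^{-1}\int\psi_0\,\rd(f^*\delta_y)=\psi_1(y)$ by \eqref{eq:functional}. Hence
\[
 Z_k:=\sum_{j=1}^k\bigl(\psi_0(X_j)-\psi_1(X_{j-1})\bigr)
\]
is a martingale. With $\theta_k:=\psi_1(X_k)-2u(X_k)$, \eqref{eq:phi} gives
\begin{equation}\label{eq:gordin}
 \sum_{j=k+1}^n\log f^\#(X_j)=(n-k)\chi+Z_n-Z_k+\theta_k-\theta_n.
\end{equation}
By (a), the increments of $Z$, the $\theta_k$, and the $\log f^\#(X_k)$ are all $O(1)$ in $L^4$.

If $f$ is tame, then by Lemma \ref{th:depth}(a), $\rho(X_n)$ equals the sum \eqref{eq:gordin} for $k=0$. Thus $M_n=n\chi+O(1)$.

{\bfseries (c)} In general, put $\xi_0:=\theta_0$ and $\xi_k:=\theta_k+6-\log f^\#(X_k)$ for $k\ge1$. Iterating Lemma \ref{th:depth}(b) and using \eqref{eq:gordin}, we get
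\[
 \rho(X_n)\le\max_{0\le k\le n}\bigl((n-k)\chi+Z_n-Z_k+\xi_k\bigr)-\theta_n.
\]
Set $Y_k:=\xi_k-Z_k$ if $\chi\ge0$, and $Y_k:=\xi_{n-k}+Z_n-Z_{n-k}$ if $\chi<0$. Since $\bE Z_n=0$, in both cases
\begin{equation}\label{eq:max}
 M_n\le n\max\{\chi,0\}+\bE\max_{0\le k\le n}(Y_k-k|\chi|)+O(1).
\end{equation}

For real $m\ge1$, let $Y_m^*:=\max_{k\le\min\{m,n\}}|Y_k|$. It involves at most $m$ consecutive increments of $Z$ and at most $m+1$ of the $\xi_k$. The inequalities of Doob and Burkholder therefore give $\bE(Y^*_m)^4=O(m^2)$. Taking $m=n$ bounds the expectation in \eqref{eq:max} by $O(\sqrt n)$.

Suppose that $\chi\ne0$. We split the range $k>m$ into dyadic blocks, and use $Y-b\le Y^4/b^3$ for $Y\ge0$ and $b>0$. This bounds the same expectation by
\[
 \bE Y_m^*+\sum_{i\ge0}\frac{\bE(Y^*_{2^{i+1}m})^4}{(2^im|\chi|)^3}
 =O\Bigl(\sqrt m+\frac1{m|\chi|^3}\Bigr).
\]
For $m=1+\chi^{-2}$, this is $O(1+1/|\chi|)$.
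\end{proof}

By Lemmas \ref{th:multipliers} and \ref{th:preimages}, $Q_n$ satisfies the three bounds in Lemma \ref{th:preimages}. With \eqref{eq:goal}, this proves Theorem \ref{th:energy}(i) when $R(f)=1$, and the general case follows by scaling. \qed

\section{Proof of Theorem \ref{th:energy}(ii) and (iii)}\label{sec:examples}

Let $s\in K$ satisfy $0<|s|<1$, put $L:=-\log|s|$, and let $\mathbb D$ be the closed Berkovich unit disk.

\begin{proof}[Proof of $(ii)$]
Take $b_1,\ldots,b_d\in\cO_K$ with distinct residues, and let $f(z)=s^{-1}\prod_i(z-b_i)$. On the residue class of each $b_i$, the map $f$ multiplies distances by $1/|s|$. Hence $\chi(f)=L>0$. Moreover $f^{-n-1}(\mathbb D)$ consists of $d^{n+1}$ disks of radius $|s|^{n+1}$ and $\mu_f$-mass $d^{-n-1}$, at mutual distances at least $|s|^n$.

So there are $d^{n+1}$ disjoint open intervals of length $L$ on which
\[
 (d^n-1)\mu_f^x=\frac{d^n-1}{d^{n+1}}\in\Bigl[\frac1{2d},\frac12\Bigr].
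\]
As $w_{f^n}^x$ takes integer values, $(d^n-1)^2\|\nu_{f^n}-\mu_f\|^2\ge d^{n-1}L/4$.
\end{proof}

For (iii), we construct a map along whose backward orbits the sums of $\log f^\#$ form a simple random walk. Maps with $\chi(f)=0$ and $\mu_f(\bP^1)=1$ were exhibited earlier by Favre and Rivera-Letelier \cite{FR25}.

\begin{proof}[Proof of $(iii)$]
Choose $s$ so that also $|p|<|s|^{2p+1}$, and let
\[
 f(z)=s^{-2p}z^p(z-1)^p+s^{-1}z^p(z-1)+sz.
\]
For $i=0,1$, let $\mathbb D_i$ be the closed disk of radius $|s|^2$ about $i$. The reduction of $f(i+s^2z)$ is $\pm z^p$. So $f$ maps each $\mathbb D_i$ onto $\mathbb D$ with degree $p$, and $f^{-1}(\mathbb D)=\mathbb D_0\cup\mathbb D_1$. On $\mathbb D$ we have $|f'(z)-s^{-1}z^p-s|\le|p||s|^{-2p}<|s|$. Therefore
\[
 \log f^\#=-L\ \text{ on }\mathbb D_0,\qquad\log f^\#=L\ \text{ on }\mathbb D_1.
\]
Let $(S_k)$ be the simple symmetric random walk on $\mathbb Z$ starting at $0$, and $S_n^+:=\max\{S_n,0\}$.

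Each component of $f^{-n}(\mathbb D)$ is a disk of radius $<1$ in $\mathbb D$. If $f^n$ maps it onto $\mathbb D$ with degree $m$, then it contains $m$ fixed points of $f^n$, counted with multiplicity. The components with a given itinerary in $\{0,1\}^n$ have total degree $p^n$. The only remaining fixed point is $\infty$, whose multiplier is $0$. Hence
\[
 d^{-n}\Lambda(f^n)=L\cdot\bE S_n^+.
\]

Let $(X_j)$ be the Markov chain from the proof of Lemma \ref{th:preimages}. Given the past, $X_{j+1}$ lies in each $\mathbb D_i$ with probability $1/2$. By Lemma \ref{th:depth}(a), $\rho(X_n)\ge\sum_{j=k+1}^n\log f^\#(X_j)$ for every $k\le n$. Reversing time and using the reflection principle, we obtain
\[
 \frac{M_n}{L}\ge\bE\max_{0\le k\le n}S_k
 =\sum_{j\ge1}\bigl(\Pr(S_n\ge j)+\Pr(S_n\ge j+1)\bigr)\ge2\,\bE S_n^+-1.
\]
Thus $Q_n\ge L(\bE S_n^+-1)$, and $\bE S_n^+\sim\sqrt{n/(2\pi)}$. The point $x$ lies between the fixed points $0$ and $\infty$, so $x\in\Sigma_{f^n}$. The lower bound in Lemma \ref{th:reduction} completes the proof.
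\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} M. Baker and R. Rumely, {\itshape Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem{DeMarco} L. DeMarco, Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity, {\itshape Math. Ann.} 326 (2003).

\bibitem{DJR} J. R. Doyle, K. Jacobs, and R. Rumely, Configuration of the crucial set for a quadratic rational map, {\itshape Res. Number Theory} 2 (2016).

\bibitem{FR06} C. Favre and J. Rivera-Letelier, \'Equidistribution quantitative des points de petite hauteur sur la droite projective, {\itshape Math. Ann.} 335 (2006).

\bibitem{FR25} C. Favre and J. Rivera-Letelier, Rigidit\'e, expansion et entropie en dynamique non-archim\'edienne, arXiv:2504.20280.

\bibitem{GOV} T. Gauthier, Y. Okuyama, and G. Vigny, Approximation of non-archimedean Lyapunov exponents and applications over global fields, {\itshape Trans. Amer. Math. Soc.} 373 (2020).

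\bibitem{HH} P. Hall and C. C. Heyde, {\itshape Martingale limit theory and its application}, Academic Press, 1980.

\bibitem{Jacobs17} K. Jacobs, Equidistribution of the crucial measures in non-Archimedean dynamics, {\itshape J. Number Theory} 180 (2017).

\bibitem{Jacobs18} K. Jacobs, Quantitative logarithmic equidistribution of the crucial measures, {\itshape Res. Number Theory} 4 (2018).

\bibitem{NO} H. Nie and Y. Okuyama, Resultant measures and minimal resultant loci for non-archimedean polynomial dynamics, arXiv:2005.05804.

\bibitem{Okuyama} Y. Okuyama, Geometric formulas on Rumely's weight function and crucial measure in non-archimedean dynamics, {\itshape Math. Ann.} 376 (2020); arXiv:1612.04441.

\bibitem{Okuyama26} Y. Okuyama, Intrinsic reduction data and the loci related to indeterminacy of iterate maps for rational functions, arXiv:2611.16784.

\bibitem{Rumely15} R. Rumely, The minimal resultant locus, {\itshape Acta Arith.} 169 (2015).

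\bibitem{Rumely17} R. Rumely, A new equivariant in nonarchimedean dynamics, {\itshape Algebra Number Theory} 11 (2017).

\bibitem{Silverman} J. H. Silverman, The space of rational maps on $\mathbf P^1$, {\itshape Duke Math. J.} 94 (1998).

\end{thebibliography}

\end{document}
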